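# A Low-Energy Theorem for Roton–Phonon Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude for a phonon of momentum $k$ to scatter off a roton is known at leading order, $k^2$, in nonrelativistic superfluids. We determine it through order $k^3$ in closed form, for any dispersion relation, any subsonic roton velocity, and any relativistic equation of state. No new parameter is needed, and this accuracy is the best for which that is true. For a roton at rest we obtain the first correction to the $k^4$ law for the cross section. At the roton minimum we also compute the first loop correction, of order $k^5$, and show that through this order the unknown coefficients affect only the azimuthal harmonics $|m|\le 2$.

## 1. Introduction

A long sound wave cannot resolve the structure of a roton. All it does is change, slowly, the density and velocity of the liquid around it. One therefore expects the scattering of the two to be controlled by equilibrium data: the equation of state, and the roton dispersion relation as a function of density.

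At lowest order this expectation is correct. The calculation of Landau and Khalatnikov [1] was revised in [2,3] and extended to arbitrary subsonic velocities by Castin [4]. Recently, Esposito, Nicolis and Penco [5, Section 5.8] removed the remaining discrepancy between the effective field theory (EFT) result and the traditional one. All these amplitudes are nonrelativistic and of order $k^2$. The restriction matters in practice, because in helium the roton is light and recoil corrections are sizable already for phonons of energy 1 K. However, recoil enters at the same order as gradient couplings, which equilibrium data cannot fix. It is thus not obvious that anything can be predicted beyond leading order.

Here we show that a good deal can. We obtain, to our knowledge for the first time:

1. the relativistic amplitude at any subsonic velocity, with an error of order $k^4$, Eqs. (3.6)–(3.8);
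2. the cross section for a roton at rest through order $k^5$, Eqs. (4.3)–(4.4);
3. the nonpolynomial part of the $k^4$ amplitude and the complete $k^5$ amplitude at the roton minimum, Eq. (5.8).

These are low-energy theorems in the usual sense: they are derived within the EFT, and hold for any strength of the microscopic interactions.

*Conventions:* We set $\hbar=c=1$ and use the mostly plus metric. Phonon states are normalized relativistically and roton states nonrelativistically, so that $\mathcal M$ matches the amplitude of [5]. Expansions in $k$ are at fixed directions and nonzero scattering angle, and $O(k^n)$ allows for logarithms. Integrals are dimensionally regularized.

## 2. The Effective Theory

### 2.1 The Effective Action

At lowest order in derivatives, a zero-temperature superfluid has the action [6]

$$
S_{\rm bulk}=\int d^4x\,P(X),\qquad \xi^\mu\equiv-\partial^\mu\psi=Xu^\mu ,
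\tag{2.1}
$$

where $u^\mu$ is the four-velocity, $X$ the local chemical potential and $P$ the pressure. In equilibrium $\psi=\mu t$. We define

$$
n=P',\qquad w=\mu n,\qquad \chi=P''=\frac{n}{\mu c_s^2},\qquad \gamma=\frac{d\log c_s}{d\log n}.
\tag{2.2}
$$

We take the phonon dispersion relation to be generic, with a nonzero $k^3$ term.

By "roton" we mean any helicity-zero excitation with a smooth dispersion relation $\varepsilon(p,\mu)$, measured by the unbroken Hamiltonian $H-\mu Q$. Subscripts on $\varepsilon$ denote derivatives, and $v=\varepsilon_p$. We assume that:

1. the roton is stable, and the only states close to it in energy and momentum consist of one roton plus soft phonons;
2. it is subsonic, $|v|<c_s$;
3. parity and time reversal are unbroken.

By the first assumption, everything else can be integrated out, leaving a local, Hermitian roton Hamiltonian. Let $E$ be its Weyl symbol, so that each vertex is evaluated at the average of the roton momenta entering and leaving it. This is a choice of basis and involves no loss of generality. Then

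$$
S_{\rm p.p.}=\int dt\,\Big[\vec p\cdot\dot{\vec x}-E(\vec p;\xi,\partial\xi,\dots)\Big],\qquad E=E_0+E_1+E_2+\dots ,
\tag{2.3}
$$

where $E_D$ contains $D$ derivatives acting on $\xi$. A constant $\xi^\mu$ describes a boosted equilibrium state. Hence $E_0$ is fixed by requiring $p^\mu=(E_0,\vec p)$ to satisfy

$$
-u\cdot p=\varepsilon\Big(\sqrt{p_\nu p^\nu+(u\cdot p)^2},\,X\Big).
\tag{2.4}
$$

Now consider the product of parity and time reversal. It leaves $\vec p$ unchanged and sends $\xi^\mu(x)\to\xi^\mu(-x)$. There is a single roton state for each $\vec p$, so we can choose these states to be invariant. (A field-dependent unitary factor in their transformation law is removed by redefining the roton wave function with its square root.) Since $E$ is real, $E_D$ is mapped to $(-1)^DE_D$, and therefore

$$
E_1=E_3=\dots=0 .
\tag{2.5}
$$

For the same reason, corrections to (2.1) contain an even number of derivatives acting on $\xi$.

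### 2.2 Power Counting

Expand (2.3) around a straight trajectory. Rescale the coordinates, the trajectory fluctuation and the fluctuation of $\psi$ by $1/k$, keeping $\vec p$ and $\xi$ fixed. The bulk action then scales as $k^{-4}$ and the worldline action as $k^{-1}$. Each extra derivative costs a factor of $k$, and so does each external phonon. Removing the energy-conserving delta function gives one more.

A graph with $I_b,V_b$ bulk propagators and vertices, $I_w,V_w$ worldline ones, and $D$ extra derivatives thus scales with the power $3+4(I_b-V_b)+(I_w-V_w)+D$.

Call a *cluster* a maximal set of worldline vertices connected by worldline propagators. Suppose there are $N$ clusters, containing $L_w$ loops in total, and that $L_b$ loops remain when each cluster is shrunk to a point. Then $I_w-V_w=L_w-N$ and $I_b-V_b=L_b+N-1$, so that

$$
\mathcal M\sim k^{\,2+D+L_w+3(N-1)+4L_b}.
\tag{2.6}
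$$

Through order $k^4$, only graphs with $N=1$ and $L_b=0$ contribute. Their sum describes a quantum particle moving in a classical sound field, and we call it $\mathcal M_{\rm tree}$. The only other graphs at order $k^5$ have $N=2$ and $D=L_w=L_b=0$.

Nearly collinear phonons need separate attention, because their propagators are enhanced (see e.g. [7]). In that region a loop momentum has $l_\perp\sim k^2$ and $l^0-c_sl_\parallel\sim k^3$. The measure then scales as $k^8$, a propagator as $k^{-4}$ and a cubic vertex as $k^3$. Sending a second collinear line into the rest of the graph costs $k^8\cdot k^{-8}\cdot k^3\cdot k=k^4$, as in (2.6). A loop made entirely of collinear lines costs only $k^8\cdot k^{-12}\cdot k^6=k^2$.

At nonzero scattering angle, loops of the second kind can only dress a single external phonon. The collinear expansion proceeds in powers of $k^2$, so they multiply the amplitude by an angle-independent factor $1+{\rm const}\times k^2+O(k^4)$. We absorb this factor into the $k^4$ terms below.

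## 3. The Scattering Amplitude

### 3.1 Crossing

Let $k_a^\mu=(\omega_a,\vec k_a)$, with $a=i,f$, be the phonon momenta. Define $q^\mu=k_i^\mu-k_f^\mu$ and $\vec K=(\vec k_i+\vec k_f)/2$. It is essential to label the roton by its *mean* momentum $\vec p$, so that it scatters from $\vec p-\vec q/2$ to $\vec p+\vec q/2$. We also set

$$
x_a=\hat k_a\cdot\hat p,\qquad z=\hat k_i\cdot\hat k_f .
$$

The tree amplitude consists of a contact term, two roton poles and a phonon exchange:

$$
-\chi\mathcal M_{\rm tree}=W+\sum_\pm\frac{V_i(\vec p\pm\vec k_f/2)\,V_f(\vec p\pm\vec k_i/2)}{D_\pm}-V_q(\vec p)\,\frac{\Gamma_3}{\Gamma_2},
\tag{3.1}
$$

where

$$
D_\pm=\tfrac12\big[\varepsilon(\vec p+\vec q/2)+\varepsilon(\vec p-\vec q/2)\big]\pm\tfrac12(\omega_i+\omega_f)-\varepsilon(\vec p\pm\vec K).
\tag{3.2}
$$

With $\partial_a\equiv k_a^\mu\,\partial/\partial\xi^\mu$ and $\partial_q=\partial_i-\partial_f$, the lowest-order vertices are

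$$
V_a=\partial_aE_0,\quad V_q=\partial_qE_0,\quad W=\partial_i\partial_fE_0,\quad \Gamma_2=\partial_q^2P,\quad \Gamma_3=\partial_q\partial_i\partial_fP .
\tag{3.3}
$$

Higher-derivative operators add only even powers of the phonon four-momenta. To all orders, then, $V$ and $\Gamma_3$ are odd in these momenta, while $W$ and $\Gamma_2$ are even.

Now reverse both $k_i^\mu$ and $k_f^\mu$ at fixed $\vec p$. The two pole terms in (3.1) are interchanged, and the other two terms are unchanged. The kinematical constraints are also preserved, since both the tree-level phonon dispersion relation and the condition $q^0=\varepsilon(\vec p+\vec q/2)-\varepsilon(\vec p-\vec q/2)$ are odd. For $|v|<c_s$ they determine $k_i$ and $k_f$ as odd power series in $k=(k_i+k_f)/2$.

We conclude that *at fixed mean roton momentum, $\mathcal M_{\rm tree}$ contains only even powers of $k$.* In these variables, the leading term of the amplitude is accurate through order $k^3$.

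### 3.2 The Closed Form

Let $\Omega=k_i(c_s-vx_i)=k_f(c_s-vx_f)$, which holds up to $O(k^3)$. Expanding (3.2) gives

$$
D_\pm=\pm\Omega-\tfrac12h+O(k^3),\qquad h=(\vec k_i\cdot\vec\nabla_p)(\vec k_f\cdot\vec\nabla_p)\,\varepsilon .
$$

The $O(k)$ parts of the two poles cancel. With $\sigma_a=V_a/\Omega$, the contact and pole terms add up to

$$
\mathcal H=W+\sigma_i\,\vec k_i\cdot\vec\nabla_pV_f+\sigma_f\,\vec k_f\cdot\vec\nabla_pV_i+\sigma_i\sigma_f\,h .
\tag{3.4}
$$

This is the mixed second derivative of $E_0$ along the two directions $(\delta\xi^\mu,\delta\vec p)=(k_a^\mu,\sigma_a\vec k_a)$. We evaluate it in Appendix A, where we also show that, at lowest order in derivatives,

$$
\frac{\Gamma_3}{\Gamma_2}=\frac{q^0}{\mu c_s^2}\,\frac{\gamma+(1-c_s^2)z}{1-z}.
\tag{3.5}
$$

The result is

$$
\boxed{\ \mathcal M=-\frac{k_ik_f}{w}\,F(\vec p;\hat k_i,\hat k_f)+O(k^4)\ }
\tag{3.6}
$$

with $\varepsilon$ now regarded as a function of $p$ and $n$, and

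$$
\begin{aligned}
F={}&n^2\varepsilon_{nn}+(1-c_s^2-2\gamma)\,n\varepsilon_n+n\varepsilon_{np}(\kappa_ix_i+\kappa_fx_f)\\
&+\kappa_i\kappa_f\Big[\varepsilon_{pp}\,x_ix_f+\frac vp\,(z-x_ix_f)\Big]+c_sz\,(\kappa_i+\kappa_f-\kappa_0)\\
&-c_s^2\Big[v(\kappa_ix_f+\kappa_fx_i)-vp\,x_ix_f+c_sp\,(x_i+x_f)\Big]\\
&-v\,(x_i-x_f)(\kappa_i-\kappa_f)\,\frac{\gamma+(1-c_s^2)z}{1-z},
\end{aligned}
\tag{3.7}
$$

$$
\kappa_0=\frac{n\varepsilon_n}{c_s}-c_s\varepsilon,\qquad \kappa_a=\frac{\kappa_0+p\,x_a}{1-vx_a/c_s}.
\tag{3.8}
$$

The function $F$ is symmetric under $i\leftrightarrow f$. It is also bounded in the forward direction, because $\kappa_i-\kappa_f\propto x_i-x_f$ and $(x_i-x_f)^2\le2(1-z)$.

The error in (3.6) cannot be reduced without further input. To see this, add $-\frac12\lambda(u\cdot\partial X)^2$ to the right-hand side of (2.4). This respects every symmetry and changes neither $\varepsilon$ nor $P$, yet it shifts the amplitude by $\lambda\,\omega_i^2\omega_f^2/\chi$.

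### 3.3 Nonrelativistic Limit and Other Checks

Near the minimum, $\varepsilon=\Delta+(p-k_*)^2/2m_*+\dots$. At $p=k_*$, Eq. (3.7) reduces to

$$
F_0=G+\frac{Y_iY_f}{m_*}+c_sz\big[\kappa_0+k_*(x_i+x_f)\big]-c_s^3k_*(x_i+x_f),
\tag{3.9}
$$

where, with primes denoting $d/dn$,

$$
G=n^2\Delta''+(1-c_s^2-2\gamma)\,n\Delta',\qquad Y_a=k_*x_a^2+\kappa_0x_a-nk_*' .
$$

In the nonrelativistic limit, $w$ becomes the mass density, $\kappa_0\to n\Delta'/c_s$, $1-c_s^2\to1$, and the last term of (3.9) drops out. Multiplying out $Y_iY_f$ then reproduces the amplitude $\mathcal M_{\rm rest}$ of [5] term by term.

The relativistic terms can be tested in two ways.

- A particle that does not interact with the superfluid has $\varepsilon=\sqrt{p^2+M^2}$. Then $\kappa_a=\kappa_0=-c_s\varepsilon$, and the second and third lines of (3.7) cancel. Thus $F=0$ at every velocity, as it must be.
- A neutron in a pion condensate, with the axial coupling switched off, has $\varepsilon=\sqrt{p^2+M^2}-m_\pi^2/2\mu$. For $p\to0$ and $M\to\infty$, Eq. (3.6) gives $\mathcal M=k^2m_\pi^2(c_s^2+z)/\chi\mu^3$. This equals the two-phonon vertex derived from the chiral Lagrangian in Eqs. (41)–(42) of [8]. The term $-c_s\varepsilon$ in $\kappa_0$ is needed for the agreement.

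## 4. The Cross Section for a Roton at Rest

Consider now the process studied in [1–3,5], in which a phonon of momentum $k_i=k$ hits a roton that is *initially* at the minimum. In this section $x_i$ and $x_f$ refer to the initial roton direction, and $\delta\equiv x_i-x_f$. Energy conservation fixes the final phonon momentum and the final roton velocity:

$$
k_f=k\Big[1-\frac{k\delta^2}{2m_*c_s}+O(k^2)\Big],\qquad \vec v_f\cdot\hat k_f=\frac{k\,\delta\,x_f}{m_*}+O(k^2).
$$

The mean roton momentum is displaced from the minimum by $\vec q/2$, so that

$$
F=F_0+\tfrac12kF_1+O(k^2),\qquad F_1=(\hat k_i-\hat k_f)\cdot\vec\nabla_pF\big|_{p=k_*}.
\tag{4.1}
$$

The golden rule gives

$$
\begin{aligned}
\frac{d\sigma}{d\Omega}&=\frac{k_f}{k}\,\frac{|\mathcal M|^2}{16\pi^2c_s^3\,(c_s-\vec v_f\cdot\hat k_f)}\\
&=\frac{k^4}{16\pi^2c_s^4w^2}\Big[F_0^2+kF_0F_1+\frac{k}{m_*c_s}\big(\delta\,x_f-\tfrac32\delta^2\big)F_0^2+O(k^2)\Big].
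\end{aligned}
\tag{4.2}
$$

In a gas of rotons one needs the average over the roton direction at fixed $\hat k_i$ and $\hat k_f$. This average is symmetric under $x_i\leftrightarrow x_f$. Since $F_0$ is symmetric and $F_1$ is antisymmetric, the term $F_0F_1$ drops out, and $\delta\,x_f$ can be replaced by $-\delta^2/2$. We are left with

$$
\boxed{\ \Big\langle\frac{d\sigma}{d\Omega}\Big\rangle=\frac{k^4}{16\pi^2c_s^4w^2}\Big\langle F_0^2\Big[1-\frac{2k}{m_*c_s}(x_i-x_f)^2\Big]\Big\rangle+O(k^6)\ }
\tag{4.3}
$$

The correction always lowers the cross section. It involves exactly the same parameters as the leading term, since all third derivatives of $\varepsilon$ have disappeared.

To integrate over angles, introduce the dimensionless parameters

$$
\alpha=\frac{nk_*'}{k_*},\quad \beta=\frac{m_*c_s}{k_*},\quad B=\frac{\kappa_0}{k_*},\quad A=\alpha^2+\frac{m_*G}{k_*^2},\quad b=B+\beta,\quad C=\alpha B+\beta c_s^2 .
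$$

Then $F_0=k_*^2f/m_*$, with

$$
f=A-\alpha(x_i^2+x_f^2)+x_i^2x_f^2+Bb\,x_ix_f+(x_i+x_f)(b\,x_ix_f-C)+\beta(B+x_i+x_f)(z-x_ix_f).
$$

The azimuthal averages of $z-x_ix_f$ and of its square are $0$ and $\frac12(1-x_i^2)(1-x_f^2)$. The variables $x_i$ and $x_f$ are independent and uniform on $[-1,1]$. Therefore

$$
\langle\sigma\rangle=\frac{k_*^4\,k^4}{4\pi c_s^4w^2m_*^2}\Big[I-\frac{2k}{m_*c_s}\,J+O(k^2)\Big],
\tag{4.4}
$$

where $I$ and $J$ are the averages of $f^2$ and $\delta^2f^2$:

$$
\begin{aligned}
I={}&A^2+A\big(\tfrac29-\tfrac43\alpha\big)+\tfrac{28}{45}\alpha^2-\tfrac4{15}\alpha+\tfrac1{25}+\tfrac19B^2b^2\\
&+\tfrac2{15}b^2-\tfrac49bC+\tfrac23C^2+\beta^2\big(\tfrac29B^2+\tfrac4{45}\big),\\[4pt]
J={}&\tfrac23A^2+A\big(\tfrac4{15}-\tfrac{56}{45}\alpha\big)+\tfrac{24}{35}\alpha^2-\tfrac{184}{525}\alpha+\tfrac2{35}+\tfrac2{15}B^2b^2\\
&-4Bb\big(\tfrac19A-\tfrac2{15}\alpha+\tfrac1{25}\big)+\tfrac8{525}b^2+\tfrac8{45}C^2+\beta^2\big(\tfrac4{45}B^2+\tfrac{32}{1575}\big).
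\end{aligned}
\tag{4.5}
$$

As an illustration, take the parameters of $^4$He at 20 bar collected in the caption of Fig. 1 of [3]. They give $\alpha\simeq0.39$, $\beta\simeq0.117$, $B\simeq-0.225$, $A\simeq0.117$ and $m_*c_s\simeq0.24$ Å$^{-1}$. Hence $I\simeq0.013$ and $J\simeq0.010$, and the leading-order cross section is multiplied by about $1-1.5\,k/m_*c_s$. For a phonon of energy 1 K, the first correction is about $-24\%$.

## 5. Beyond Tree Level

We can go two orders further when the *mean* momentum sits at the minimum. In this section $p=k_*$, $v=0$, $k=(k_i+k_f)/2$ and $q=|\vec q|$.

### 5.1 The Structure at Order $k^4$

With $q_\parallel=\vec q\cdot\hat p$, the energy transfer is

$$
q^0=\frac{q_\parallel^3}{24}\Big(\varepsilon_{ppp}-\frac3{m_*k_*}\Big)+\frac{q_\parallel\,q^2}{8m_*k_*}+O(k^5),
\tag{5.1}
$$

where $q^2\simeq2k^2(1-z)$. Since $\Omega\simeq c_sk$ is now independent of angles, the contact and pole terms in (3.1) are polynomials in $x_i,x_f,z$ at each order.

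To bound their degree in $z$, we count momenta transverse to $\hat p$. These come in pairs, and each pair supplies at most one power of $z$. The contact term at order $k^4$ is quartic, so it has at most two pairs.

The pole terms start at order $k$ and must be expanded to relative order $k^3$. A vertex $V$ has no pairs at leading order, at most one at relative orders $k$ and $k^2$, and at most two at relative order $k^3$. The same holds for $D_\pm$, except that its term of relative order $k$, proportional to $h=k_ik_fx_ix_f/m_*$, has none. No product of relative order $k^3$ can therefore contain more than two pairs. Finally, trading $k_i$ and $k_f$ for $k$ multiplies terms linear in $z$ by $q^0/k$, which is itself linear in $z$. All these contributions are thus at most quadratic in $z$.

It remains to examine the exchange term. At $q^0=0$, the on-shell vertex $\Gamma_3$ is a polynomial in $q^2$, and by shift symmetry it vanishes at $q=0$. Its leading part is zero by (3.5). The next one has the form $kq^2(a_1k^2+a_2q^2)$ with constant $a_1,a_2$, so it cancels the pole of $1/\Gamma_2$ and leaves a term linear in $z$.

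The part linear in $q^0$ follows from (3.5), (5.1) and $V_q=k_*q_\parallel/\mu$. Up to terms at most linear in $z$, it is

$$
\mathcal M_{\rm pole}=\frac{k_*k^4}{24\,w}\Big(\varepsilon_{ppp}-\frac3{m_*k_*}\Big)(\gamma+1-c_s^2)\,\frac{(x_i-x_f)^4}{1-z}.
\tag{5.2}
$$

### 5.2 Rescattering and Backflow

By Section 3.1, the tree amplitude has no $k^5$ term. By (2.6), the whole contribution at this order comes from two clusters with lowest-order vertices, and it involves one integral over a spatial momentum $\vec l$.

For $v=0$, each cluster conserves frequency and is polynomial in the spatial momenta of its legs. In particular, a cluster with one leg is a static source. It comes from the coupling $L=\vec p\cdot\vec\nabla\psi/\mu$, and it produces the dipolar backflow of Feynman and Cohen [9], with velocity field

$$
\vec U(\vec l\,)=-\frac{k_*}{w}\,\frac{\vec l\,(\hat p\cdot\vec l\,)}{l^2}.
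\tag{5.3}
$$

We sort the graphs by how many of the two clusters are static sources.

**No static source.** Each cluster absorbs or emits one external phonon, and a phonon of frequency $c_sk$ propagates between them. For a polynomial $\mathcal P$, the integral $\int\frac{d^3l}{(2\pi)^3}\,\mathcal P(\vec l\,)/(l^2-k^2-i0)$ equals $ik/4\pi$ times the average of $\mathcal P$ over the sphere $l=k$. Therefore

$$
\mathcal M_{\rm resc}=\frac{i\,k^5}{4\pi c_s^2w^2}\int\frac{d\Omega_l}{4\pi}\,F_0(\hat k_i,\hat l)\,F_0(\hat l,\hat k_f),
\tag{5.4}
$$

in agreement with the optical theorem.

**One static source.** If the static line ends directly on the other cluster, the integral is scaleless. Otherwise the line first meets an external phonon at a cubic vertex. By (A.4), that vertex is proportional to $l^2-k^2$, where $\vec l$ is the momentum of its third leg. It cancels the propagator of that leg, and the integral is again scaleless. These graphs vanish.

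**Two static sources.** These graphs describe sound propagating through the backflow, to second order in $\vec U$. The static field equation has no quadratic nonlinearity, so (5.3) needs no correction. The Lagrangian for a fluctuation $\theta$ of $\psi$ around a steady flow is

$$
\mathcal L=\frac{P'(X)}{2X}\Big[\dot\theta^2-(\vec\nabla\theta)^2+\frac{c_s^{-2}(X)-1}{1-U^2}\big(\dot\theta+\vec U\cdot\vec\nabla\theta\big)^2\Big],\qquad X=\mu\sqrt{1-U^2}.
\tag{5.5}
$$

Let $g=c_s^{-2}-1$ in equilibrium. To second order, $P'/X=\chi c_s^2(1-gU^2/2)$ and $c_s^{-2}(X)=c_s^{-2}+\gamma U^2/c_s^4$.

Because $\vec U$ is a gradient, the term linear in it can be removed by a shift of time, a device known in aeroacoustics [10]. Write $\theta(t,\vec x)=\tilde\theta(t+T(\vec x),\vec x)$ with $\vec\nabla T=g\vec U$. Since $T\sim1/r^2$, this does not affect the scattering amplitude. Using $g+g^2=(1-c_s^2)/c_s^4$, the remaining interaction is

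$$
\delta\mathcal L=\frac\chi2\Big\{(\gamma+1-c_s^2)\,U^2\,\frac{\dot{\tilde\theta}^2}{c_s^2}+(1-c_s^2)\Big[(\vec U\cdot\vec\nabla\tilde\theta)^2-\frac{U^2}2\Big(\frac{\dot{\tilde\theta}^2}{c_s^2}-(\vec\nabla\tilde\theta)^2\Big)\Big]\Big\}.
$$

This is already of second order, so one insertion suffices. With $K^2=k^2(1+z)/2$,

$$
\mathcal M_{\rm back}=\int d^3x\,e^{i\vec q\cdot\vec x}\Big\{\big[\gamma k^2+(1-c_s^2)K^2\big]U^2+(1-c_s^2)(\vec U\cdot\vec k_i)(\vec U\cdot\vec k_f)\Big\}.
\tag{5.6}
$$

The integral is done in Appendix B. In terms of $y=\hat q\cdot\hat p$,

$$
\mathcal M_{\rm back}=\frac{k_*^2\,q^3}{1024\,w^2}\Big\{8\gamma k^2(1+y^2)+(1-c_s^2)\Big[K^2(9+11y^2)+2(\vec K\cdot\hat p)^2-q^2(1+y^2)\Big]\Big\}.
\tag{5.7}
$$

This term is nonanalytic in the momentum transfer, and it depends on the roton only through its momentum.

Collecting all contributions, the amplitude at the minimum is

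$$
\boxed{\ \mathcal M=-\frac{k^2}{w}F_0+k^4R(x_i,x_f,z)+\mathcal M_{\rm pole}+\mathcal M_{\rm resc}+\mathcal M_{\rm back}+O(k^6)\ }
\tag{5.8}
$$

Here $R$ is a polynomial, at most quadratic in $z$, and it contains every coefficient not fixed by $\varepsilon$ and $P$.

Let $\varphi$ be the azimuthal angle between the two phonons around $\hat p$. Since $z$ is linear in $\cos\varphi$, $R$ contributes only to the harmonics $e^{im\varphi}$ with $|m|\le2$, while $F_0$ and $\mathcal M_{\rm resc}$ contribute only to $|m|\le1$. Every harmonic with $|m|\ge3$ is therefore given through order $k^5$ by (5.2) and (5.7), with no free parameter.

## 6. Further Readings

**Recoil.** Baym, Beck and Pethick computed recoil corrections to transport for $^3$He impurities, whose minimum is at zero momentum [11]. Castin obtained the mean thermal force on a roton at its minimum, which is subleading in temperature [4]. The new ingredient here is control of the amplitude itself at order $k^3$, including all operators and loops that could compete with recoil.

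**Low-energy theorems.** Equation (3.6) is a superfluid counterpart of the theorem of Low, Gell-Mann and Goldberger for Compton scattering [12], where crossing is likewise central. The coefficient $\lambda$ of Section 3.2 plays the role of a polarizability.

**Worldline methods.** The point-particle description of rotons is due to Nicolis and Penco [2], who noted that it should admit a relativistic extension. Our power counting adapts that of worldline theories of gravity [13]. The use of mean momenta to remove alternate orders is also familiar from gravitational scattering [14].

## 7. Final Thoughts

The dispersion relation and the equation of state determine the roton–phonon amplitude completely through order $k^3$. At the minimum they also determine the $k^5$ term, and all but the lowest azimuthal harmonics of the $k^4$ term.

Some questions remain open. We have not evaluated the $k^5$ term for $v\neq0$, although by (2.6) it involves the same data. The polynomial $R$ has to come from experiment or from a microscopic calculation. Finally, the expansion (4.4) requires $k\ll m_*c_s$, so applying it to thermal phonons in helium near 1 K will call for a resummation of recoil.

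## Appendix A. Evaluation of the Tree Amplitude

Consider the two-parameter family

$$
\xi^\mu=(\mu,\vec0)+\sum_as_ak_a^\mu,\qquad p^\mu=(\varepsilon,\vec p)+\sum_as_a\sigma_ak_a^\mu .
$$

Since $V_a+\sigma_a\vec v\cdot\vec k_a=\sigma_a\omega_a$, it stays on the mass shell (2.4) to first order in $s_a$.

Define $e=-u\cdot p$, $r^2=p_\nu p^\nu+e^2$ and $\mathcal C=e-\varepsilon(r,X)$. Subscripts on $X$, $e$, $r$ and $\mathcal C$ denote $s$-derivatives at $s=0$. We have $\mathcal C=(p^0-E_0)(1+O(s))$, with $p^0$ linear in $s$. Hence $\mathcal H=-\mathcal C_{if}$, that is,

$$
\mathcal H=\varepsilon_{\mu\mu}X_iX_f+\varepsilon_{p\mu}(r_iX_f+r_fX_i)+\varepsilon_{pp}r_ir_f+\varepsilon_\mu X_{if}+v\,r_{if}-e_{if}.
\tag{A.1}
$$

The invariants $X^2=-\xi\cdot\xi$, $Xe=-\xi\cdot p$ and $e^2-r^2=-p_\nu p^\nu$ are quadratic polynomials in $s$. Set $d=\vec k_i\cdot\vec k_f$, $j_a=\vec p\cdot\vec k_a/\mu$ and $\tau_a=\sigma_a-\varepsilon/\mu$. Differentiating the three invariants in turn gives

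$$
\begin{aligned}
X_a&=\omega_a, & \mu X_{if}&=-d,\\
e_a&=\sigma_a\omega_a-j_a, & \mu\,e_{if}&=-(\tau_i+\tau_f+\varepsilon/\mu)\,d+\omega_ij_f+\omega_fj_i,\\
r_a&=\tau_ak_ax_a, & p\,r_{if}&=\tau_i\tau_fd-r_ir_f-\tau_i\omega_ij_f-\tau_f\omega_fj_i+j_ij_f .
\end{aligned}
\tag{A.2}
$$

The first-order condition $\mathcal C_a=0$ reads $\tau_a\Omega=(\varepsilon_\mu-\varepsilon/\mu)\omega_a+j_a$. Using $n\partial_n=\mu c_s^2\partial_\mu$, we then find

$$
\mu c_s\tau_a=\kappa_a,\qquad \mu^2c_s^4\varepsilon_{\mu\mu}=n^2\varepsilon_{nn}+(1-c_s^2-2\gamma)\,n\varepsilon_n .
\tag{A.3}
$$

Substituting into (A.1), $\mu^2c_s^2\mathcal H/k_ik_f$ equals the first three lines of (3.7). The prefactor in (3.6) follows from $\chi\mu^2c_s^2=w$.

For the exchange term, the third derivative of $P$ along three four-vectors is

$$
\partial_1\partial_2\partial_3P=\frac\chi\mu\Big[\frac{1-c_s^2-2\gamma}{c_s^2}\,\omega_1\omega_2\omega_3-(1-c_s^2)\big(\omega_1\,\vec k_2\cdot\vec k_3+\text{cyclic}\big)\Big].
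\tag{A.4}
$$

For the vectors $(q,k_i,k_f)$ with $\omega_a=c_sk_a$, the cyclic sum equals $q^0k_ik_f(1+2z)$. Thus

$$
\Gamma_3=-\frac{2\chi}{\mu}\,q^0k_ik_f\big[\gamma+(1-c_s^2)z\big],\qquad \Gamma_2=\chi\big[(q^0)^2-c_s^2\vec q^{\,2}\big]=-2\chi c_s^2k_ik_f(1-z),
$$

which gives (3.5). Finally, $V_q=(\kappa_i-\kappa_f)\Omega/\mu c_s$ and $\Omega q^0=c_sv(x_i-x_f)k_ik_f$. Together these yield the last line of (3.7).

## Appendix B. The Backflow Integral

By (5.3), Eq. (5.6) is a convolution with denominator $l^2l'^2$, where $\vec l\,'=\vec q-\vec l$. Write $\vec l=\vec q/2+l_\parallel\hat q+\vec s$, with $\vec s\perp\vec q$. Any numerator proportional to $l^2$ or $l'^2$ gives a scaleless integral. After averaging over the direction of $\vec s$, we may therefore set $l_\parallel=0$ and $s^2=-q^2/4$ in the numerator. With $\Pi$ the projector orthogonal to $\vec q$, this amounts to

$$
s^as^b\to-\frac{q^2}8\Pi^{ab},\qquad s^as^bs^cs^d\to\frac{q^4}{128}\big(\Pi^{ab}\Pi^{cd}+\Pi^{ac}\Pi^{bd}+\Pi^{ad}\Pi^{bc}\big).
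$$

At this order $\vec K\perp\vec q$, so the factors in the numerator become

$$
\vec l\cdot\vec l\,'=\frac{q^2}2,\qquad \vec l\cdot\vec k_i=-\vec l\,'\cdot\vec k_f=\frac{q^2}4+\vec s\cdot\vec K,\qquad (\hat p\cdot\vec l\,)(\hat p\cdot\vec l\,')=\frac{q^2y^2}4-(\vec s\cdot\hat p)^2 .
$$

The remaining scalar integral is $\int\frac{d^3l}{(2\pi)^3}\frac1{l^2l'^2}=\frac1{8q}$. Hence

$$
\begin{aligned}
\int d^3x\,e^{i\vec q\cdot\vec x}\,U^2&=\frac{k_*^2q^3}{128\,w^2}(1+y^2),\\
\int d^3x\,e^{i\vec q\cdot\vec x}\,(\vec U\cdot\vec k_i)(\vec U\cdot\vec k_f)&=\frac{k_*^2q^3}{1024\,w^2}\Big[K^2(1+3y^2)+2(\vec K\cdot\hat p)^2-q^2(1+y^2)\Big].
\end{aligned}
\tag{B.1}
$$

Inserting these into (5.6) gives (5.7).

## References

[1] L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. 19 (1949) 637.

[2] A. Nicolis and R. Penco, *Mutual interactions of phonons, rotons, and gravity*, arXiv:1705.08914.

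[3] Y. Castin, A. Sinatra and H. Kurkjian, *Landau phonon-roton theory revisited for superfluid helium 4 and Fermi gases*, Phys. Rev. Lett. 119 (2017) 260402, with erratum (2019), arXiv:1707.09774.

[4] Y. Castin, *Random walk of a massive quasiparticle in the phonon gas of an ultralow temperature superfluid*, arXiv:2007.10678.

[5] A. Esposito, A. Nicolis and R. Penco, *Effective field theories for material media*, arXiv:2607.06666.

[6] D. T. Son, *Low-energy quantum effective action for relativistic superfluids*, arXiv:hep-ph/0204199.

[7] H. Kurkjian, Y. Castin and A. Sinatra, *Three-phonon and four-phonon interaction processes in a pair-condensed Fermi gas*, arXiv:1611.01954.

[8] A. Jinno and M. Hongo, *Nucleons in a pion superfluid at finite isospin chemical potential*, arXiv:2612.07118.

[9] R. P. Feynman and M. Cohen, Phys. Rev. 102 (1956) 1189.

[10] K. Taylor, Proc. R. Soc. Lond. A 363 (1978) 271.

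[11] G. Baym, D. H. Beck and C. J. Pethick, arXiv:1212.2946 and arXiv:1408.1619.

[12] F. E. Low, Phys. Rev. 96 (1954) 1428; M. Gell-Mann and M. L. Goldberger, Phys. Rev. 96 (1954) 1433.

[13] W. D. Goldberger and I. Z. Rothstein, arXiv:hep-th/0409156; G. Mogull, J. Plefka and J. Steinhoff, arXiv:2010.02865.

[14] J. Parra-Martinez, M. S. Ruf and M. Zeng, arXiv:2005.04236; A. Brandhuber, G. Chen, G. Travaglini and C. Wen, arXiv:2108.04216.
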